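\documentclass[12pt,letterpaper]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.5in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[A short classification of gradient Yamabe solitons]
{A short proof of the classification of complete gradient Yamabe solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C21, 53C25, 53C20}
\keywords{gradient Yamabe solitons; rotational symmetry; warped products; maximum principle}

\begin{abstract}
Maeta recently proved that a complete steady gradient Yamabe soliton of dimension at least three is scalar-flat or rotationally symmetric. We give a short proof, in which one calculus lemma is applied to the warping function, to its reciprocal, and to its derivative. The same lemma leads to short proofs of Maeta's classifications of shrinking and expanding solitons.
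\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Solitons are the self-similar solutions of a geometric flow, and they are the natural candidates for its singularity models (cf.\ \cite{CLN06}). For the Ricci flow, Perelman \cite{Perelman02} asserted that a three-dimensional complete noncompact $\kappa$-noncollapsed steady gradient soliton of positive curvature must be rotationally symmetric, and Brendle \cite{Brendle13} proved it. One can ask for the same symmetry for solitons of Hamilton's Yamabe flow.

Daskalopoulos and Sesum \cite{DS13} obtained it for locally conformally flat gradient Yamabe solitons of positive sectional curvature. Cao, Sun, and Zhang \cite{CSZ12} then showed that every nontrivial complete gradient Yamabe soliton $(M^n,g,F,\lambda)$ is of exactly one of the following types (see also Tashiro \cite{Tashiro65} and Catino, Mantegazza, and Mazzieri \cite{CMM12}).
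\begin{enumerate}
\item[$(1)$] $F$ has exactly one critical point, and $(M,g)$ is the rotationally symmetric manifold
\[
([0,+\infty),dr^2)\times_{|\nabla F|}(\mathbb{S}^{n-1},\bar g_S).
\]
Here $\bar g_S$ is round. Smoothness at $r=0$ forces it to be $F''(0)^{-2}$ times the unit round metric.
\item[$(2)$] $F$ has no critical point, $M=\mathbb{R}\times N^{n-1}$, $F=F(r)$, and
\[
g=dr^2+\rho(r)^2\bar g,\qquad \rho=F'>0,
\]
where $(N,\bar g)$ is complete and has constant scalar curvature $\bar R$.
\end{enumerate}
The classification problem is to decide which solitons of type $(2)$ exist.

He \cite{He11} studied the steady case by a phase plane analysis. As Maeta pointed out, that argument presupposes that the scalar curvature $R$ is nonnegative. Maeta treated solitons for which $R-\lambda$ has a sign in \cite{Maeta23,Maeta24}, and removed all curvature assumptions in \cite{Maeta26}. The main theorem of that paper is the following.

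\begin{theorem}[\cite{Maeta26}]\label{main}
For $n\geq3$, a complete steady gradient Yamabe soliton $(M^n,g,F)$ either has $R\equiv0$ or is of type $(1)$.
\end{theorem}

\begin{corollary}
If $n\geq3$ and the scalar curvature of a complete steady gradient Yamabe soliton $(M^n,g,F)$ is nonzero somewhere, then $(M,g)$ is rotationally symmetric.
\end{corollary}

The proof in \cite{Maeta26} treats the three signs of $\bar R$ separately. It follows the zeros of $\rho'$ and $\rho''$ through further subcases, and it integrates differential inequalities to show that $\rho$ blows up. Our proof needs none of these steps. A blow-up of $\rho$ is a zero of $1/\rho$, so completeness says that both $\rho$ and $1/\rho$ are positive on all of $\mathbb{R}$. We touch the graphs of these two functions from below by lines of small slope and read off that $\rho'\geq0$. Touching the graph of $\rho'$ in the same way shows that $\rho$ is concave, hence constant.

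The method also applies when $\lambda\neq0$. Nonproduct shrinking solitons of type $(2)$ were first constructed by He \cite{He11}, and the full classification is due to Maeta. Below we fix $\lambda$ and $(N,\bar g)$, and count solitons of type $(2)$ up to translating $r$ and adding a constant to $F$. By \emph{the product} we mean the soliton with $\rho\equiv\sqrt{\bar R/\lambda}$. It has $R\equiv\lambda$.

\begin{theorem}[\cite{Maeta26}]\label{main2}
For $n\geq3$, a nontrivial complete shrinking gradient Yamabe soliton is of exactly one of the types $(1)$ and $(2)$. Those of type $(2)$ are as follows.
\begin{enumerate}
\item[$(a)$] If $\bar R\leq0$, there are none.
\item[$(b)$] If $0<\bar R\leq(n-1)(n-2)\lambda^2$, the product is the only one.
\item[$(c)$] If $\bar R>(n-1)(n-2)\lambda^2$, there is exactly one besides the product. It has $R>0$, and
\[
(\rho,\rho',R)\to
\begin{cases}
(+\infty,\,-\lambda,\,0)&(r\to-\infty),\\
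(\sqrt{\bar R/\lambda},\,0,\,\lambda)&(r\to+\infty).
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Maeta26}]\label{main3}
For $n\geq3$, a nontrivial complete expanding gradient Yamabe soliton is of exactly one of the types $(1)$ and $(2)$. Those of type $(2)$ are as follows.
\begin{enumerate}
\item[$(a)$] If $\bar R>0$, there are none.
\item[$(b)$] If $\bar R=0$, there is exactly one.
\item[$(c)$] If $\bar R<0$, there is exactly one besides the product.
\end{enumerate}
The soliton in $(b)$ and the nonproduct soliton in $(c)$ have $\lambda<R<0$, and
\[
(\rho,\rho',R)\to
\begin{cases}
(\sqrt{\bar R/\lambda},\,0,\,\lambda)&(r\to-\infty),\\
(+\infty,\,-\lambda,\,0)&(r\to+\infty).
\end{cases}
\]
\end{theorem}

The solitons with these limits have nonconstant scalar curvature, so they are not isometric to the product.

Like \cite{Maeta26}, we start from the warped product structure of \cite{CSZ12}. Apart from it we use only basic facts on ordinary differential equations. Ideas taken from earlier papers are credited where they occur, and are proved again.

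Section \ref{sectionP} derives the equation for $\rho$ and proves the calculus lemma. Section \ref{theorem1} completes the proof of Theorem \ref{main}. Sections \ref{theorem2} and \ref{theorem3} deal with Theorems \ref{main2} and \ref{main3}.

\section{Preliminaries and a lemma}\label{sectionP}

A \emph{gradient Yamabe soliton} $(M^n,g,F,\lambda)$ consists of a connected Riemannian manifold, a smooth function $F$, and a constant $\lambda$ satisfying
\[
\nabla\nabla F=(R-\lambda)g.
\]
It is \emph{shrinking}, \emph{steady}, or \emph{expanding} according as $\lambda$ is positive, zero, or negative. It is \emph{trivial} when $F$ is constant.

\begin{theorem}[{\cite[Theorem 1.2]{CSZ12}}]\label{CSZ}
A nontrivial complete gradient Yamabe soliton is of exactly one of the types $(1)$ and $(2)$ described in Section \ref{intro}.
\end{theorem}

In type $(2)$, the sign of $F'$ is fixed by the choice of direction of $r$. The fiber $N$ is complete because it is, up to scale, a closed submanifold of $M$.

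Put $m=n-1\geq2$. For $g=dr^2+\rho^2\bar g$ and $F'=\rho$, the standard warped product formulas give
\[
\nabla\nabla F=\rho'g,\qquad \rho^2R=\bar R-m(m-1)\rho'^2-2m\rho\rho''.
\]
So the soliton equation reads $R=\rho'+\lambda$, that is,
\begin{equation}\label{ode}
2m\rho\rho''+m(m-1)\rho'^2+\rho^2(\rho'+\lambda)=\bar R.
\end{equation}
A warped product of complete manifolds is complete. Hence solitons of type $(2)$ correspond exactly to positive solutions of \eqref{ode} on $\mathbb{R}$. A constant $\rho$ is a solution if and only if $\bar R=\lambda\rho^2$.

We need two other forms of \eqref{ode}. Let $u=1/\rho$. Substituting $\rho'=-u'/u^2$ and $\rho''=-u''/u^2+2u'^2/u^3$, and multiplying by $u^4$, we get
\begin{equation}\label{odeu}
2muu''=m(m+3)u'^2-u'+u^4(\lambda\rho^2-\bar R).
\end{equation}
Differentiating \eqref{ode}, we get
\begin{equation}\label{oded}
2m\rho\rho'''+(2m^2\rho'+\rho^2)\rho''+2\rho\rho'(\rho'+\lambda)=0.
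\end{equation}

The next lemma is an elementary one-dimensional version of the Omori--Yau maximum principle \cite{Omori67,Yau75}.

\begin{lemma}\label{touch}
Let $v$ be a nonnegative $C^2$ function on $(-\infty,r_0]$, and let $0<\varepsilon<v'(r_0)$. Then there is a point $r_1<r_0$ at which
\[
v<v(r_0),\qquad v'=\varepsilon,\qquad v''\geq0.
\]
If instead $v\geq0$ on $[r_0,+\infty)$ and $0<\varepsilon<-v'(r_0)$, the same holds at a point $r_1>r_0$, with $v'=-\varepsilon$.
\end{lemma}

\begin{proof}
The function $v(r)-\varepsilon r$ tends to $+\infty$ as $r\to-\infty$ and has positive derivative at $r_0$. So it attains its minimum at some $r_1<r_0$. There $v'=\varepsilon$, $v''\geq0$, and $v(r_1)\leq v(r_0)-\varepsilon(r_0-r_1)$. For the second statement, replace $r$ by $-r$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{theorem1}

Let $\rho$ be a positive solution of \eqref{ode} on $\mathbb{R}$. We need the next two claims only for $\lambda=0$ here, but their proofs allow one sign of $\lambda$ each.

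\begin{claim}\label{increasing}
If $\lambda\leq0$, then $\rho'\geq0$ on $\mathbb{R}$.
\end{claim}

\begin{proof}
Suppose that $\rho'(r_0)<0$. Put $\rho_0=\rho(r_0)$, and let $\varepsilon>0$ be small.

Lemma \ref{touch} for $v=\rho$ gives a point where $\rho<\rho_0$, $\rho'=-\varepsilon$, and $\rho''\geq0$. There \eqref{ode} yields $\bar R\geq(\lambda-\varepsilon)\rho^2\geq(\lambda-\varepsilon)\rho_0^2$. Letting $\varepsilon\to0$, we obtain $\bar R\geq\lambda\rho_0^2$.

Lemma \ref{touch} for $v=u$ gives a point where $\rho>\rho_0$, $u'=\varepsilon$, and $u''\geq0$. There $\lambda\rho^2\leq\lambda\rho_0^2\leq\bar R$, so \eqref{odeu} yields $0\leq m(m+3)\varepsilon^2-\varepsilon$. This is false for small $\varepsilon$.
\end{proof}

\begin{claim}\label{constant}
If $\lambda\geq0$ and $\rho'\geq0$ on a half-line $(-\infty,r_0]$, then $\rho$ is constant on that half-line.
\end{claim}

\begin{proof}
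Suppose that $\rho''>0$ somewhere on the half-line. Lemma \ref{touch} for $v=\rho'$ gives a point further left where $\rho''>0$ and $\rho'''\geq0$. There the left side of \eqref{oded} is positive, which is absurd. So $\rho$ is concave. A concave nondecreasing function on $(-\infty,r_0]$ that stays positive is constant.
\end{proof}

For the half-line replaced by $\mathbb{R}$, Claim \ref{constant} was obtained in \cite{Maeta23} by a longer analysis of \eqref{oded}. The final appeal to concavity goes back to \cite{CSZ12}.

\begin{proof}[Proof of Theorem \ref{main}]
If $F$ is constant, then $R\equiv0$. Otherwise, by Theorem \ref{CSZ}, the soliton is of type $(1)$ or $(2)$. In type $(2)$, Claims \ref{increasing} and \ref{constant} show that $\rho$ is constant, and so $R=\rho'\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{theorem2}

By Theorem \ref{CSZ}, it remains to classify the positive solutions of \eqref{ode} on $\mathbb{R}$ for $\lambda>0$. Any such solution has a point where $|\rho'|<\lambda$ and $\rho''\geq0$. This is clear if $\rho$ is constant, and follows from Lemma \ref{touch} otherwise. Evaluating \eqref{ode} there gives $\bar R>0$, which proves $(a)$.

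From now on let $\bar R>0$, and put
\[
\rho_*=\sqrt{\bar R/\lambda},\qquad \bar R_\lambda=\bar R-m(m-1)\lambda^2.
\]
We regard $\gamma=(\rho,\rho')$ as a curve in the half-plane $\Pi=\{(x,y)\mid x>0\}$ and use the energy of \cite{Maeta26},
\[
\eta(x,y)=x^{m-1}\Big(y^2+\frac{\lambda x^2}{m(m+1)}-\frac{\bar R}{m(m-1)}\Big).
\]
By \eqref{ode},
\begin{equation}\label{energy}
\frac{d}{dr}\eta(\gamma)=-\frac1m\rho^m\rho'^2\leq0.
\end{equation}
The function $\eta$ attains its minimum only at $(\rho_*,0)$, and $\eta(x,0)<0$ for $x\leq\rho_*$. The sets $\{\eta\leq c,\ x\geq a\}$ with $a>0$, and the sets $\{\eta\leq c\}$ with $c<0$, are compact subsets of $\Pi$.

The first claim is LaSalle's invariance principle \cite{LaSalle60}, used here as in \cite{Maeta26}.

\begin{claim}\label{lasalle}
Let $\rho$ be a nonconstant positive solution on $\mathbb{R}$. As $r\to+\infty$, the only possible limit point of $\gamma$ in $\Pi$ is $(\rho_*,0)$. As $r\to-\infty$, there is none.
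\end{claim}

\begin{proof}
Let $\gamma(r_j)\to z\in\Pi$ with $r_j\to\pm\infty$. By monotonicity, $\eta(\gamma)$ tends to $\eta(z)$ at that end. For small $|t|$, the curves $\gamma(r_j+t)$ converge to the trajectory through $z$, so $\eta$ is constant along that trajectory. By \eqref{energy} it is an equilibrium, that is, $z=(\rho_*,0)$. If $r_j\to-\infty$, then $\eta(\gamma)\leq\eta(\rho_*,0)$ everywhere, and $\rho$ is constant.
\end{proof}

\begin{claim}\label{leftend}
Every nonconstant positive solution on $\mathbb{R}$ satisfies
\begin{equation}\label{end}
\rho'\leq0\ \text{ near }-\infty,\qquad \lim_{r\to-\infty}\rho(r)=+\infty.
\end{equation}
\end{claim}

\begin{proof}
By Claim \ref{constant} and uniqueness for \eqref{ode}, $\rho'$ takes negative values arbitrarily far to the left. Suppose that it also takes positive values arbitrarily far to the left. Then both the local minima and the local maxima of $\rho$ accumulate at $-\infty$. At these points $2m\rho\rho''=\lambda(\rho_*^2-\rho^2)$. At the minima we thus have $\rho\leq\rho_*$ and $\eta(\gamma)<0$, so $\eta(\gamma)<0$ on $\mathbb{R}$ by \eqref{energy}. At the maxima, $\gamma$ therefore lies in the compact set $\{\eta\leq0,\ x\geq\rho_*\}$. This contradicts Claim \ref{lasalle}.

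So $\rho'\leq0$ near $-\infty$, and $\rho$ has a limit $L\in(0,+\infty]$ there. If $L$ were finite, the mean value theorem would make $(L,0)$ a limit point of $\gamma$.
\end{proof}

\begin{claim}\label{sign}
Let $\rho$ be a positive solution on $(-\infty,T)$ satisfying \eqref{end}, where $T\leq+\infty$. Then $R=\rho'+\lambda$ tends to $0$ as $r\to-\infty$. Moreover, $R$ is everywhere positive, zero, or negative, according as $\bar R_\lambda$ is.
\end{claim}

\begin{proof}
Fix $\delta>0$. Far to the left, \eqref{ode} gives $R'=\rho''\leq-1$ wherever $R\geq\delta$. One such point would force $\rho'\to+\infty$ as $r\to-\infty$, contrary to \eqref{end}. So $R<\delta$ near $-\infty$.

If $R(r_0)<-\delta$, then $u'(r_0)>\varepsilon:=(\lambda+\delta)u(r_0)^2$. Lemma \ref{touch} for $v=u$, together with \eqref{odeu} and $\bar R>0$, gives
\[
0\leq m(m+3)\varepsilon^2-\varepsilon+\lambda u(r_0)^2
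=u(r_0)^2\big\{m(m+3)(\lambda+\delta)^2u(r_0)^2-\delta\big\}.
\]
This fails for $r_0$ near $-\infty$, since $u\to0$. Hence $R\to0$.

Now write \eqref{ode} as
\[
R'+AR=\frac{\bar R_\lambda}{2m\rho},\qquad A=\frac{\rho^2+m(m-1)(R-2\lambda)}{2m\rho},
\]
and let $\mu>0$ solve $\mu'=A\mu$. Then $(\mu R)'$ has the sign of $\bar R_\lambda$. Near $-\infty$ we have $A>0$, so $\mu$ is bounded there and $\mu R\to0$. Therefore $\mu R$ has the sign of $\bar R_\lambda$.
\end{proof}

If $\bar R_\lambda\leq0$, Claims \ref{leftend} and \ref{sign} show that a nonconstant positive solution on $\mathbb{R}$ would have $\rho'\leq-\lambda$ everywhere. This is impossible, and $(b)$ follows. For the rest of the section let $\bar R_\lambda>0$.

\begin{claim}\label{rightend}
A solution as in Claim \ref{sign} extends to a positive solution on $\mathbb{R}$, and $\gamma\to(\rho_*,0)$ as $r\to+\infty$.
\end{claim}

\begin{proof}
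Take $T$ maximal and fix $r_0<T$. Since $\bar R_\lambda>0$, we can choose $a\in(0,\rho(r_0))$ so small that $\eta(a,\lambda)<0$. If $\rho>a$ on $[r_0,T)$, then $\gamma$ stays in $\{\eta\leq\eta(\gamma(r_0)),\ x\geq a\}$. Otherwise, at the first $r>r_0$ with $\rho=a$ we have $-\lambda<\rho'\leq0$ by Claim \ref{sign}. From then on $\gamma$ stays in $\{\eta\leq\eta(a,\lambda)\}$. Both sets are compact in $\Pi$. So $T=+\infty$, and Claim \ref{lasalle} gives the limit.
\end{proof}

These claims give all the properties listed in $(c)$. It remains to show that exactly one solution satisfies \eqref{end}, up to translation. Where $\rho'<0$, write $\rho'=p(\rho)$. Then \eqref{ode} becomes
\[
\frac{dp}{dx}=\Phi(x,p):=\frac{\bar R-m(m-1)p^2-x^2(p+\lambda)}{2mxp}.
\]
Let $I=[-2\lambda,-\lambda/2]$. Choose $b>0$ so large that, for $x\geq b$ and $p\in I$,
\[
\Phi(x,-2\lambda)<0<\Phi(x,-\lambda/2),\qquad
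\frac{\partial\Phi}{\partial p}=\frac{\lambda x^2-\bar R-m(m-1)p^2}{2mxp^2}>0.
\]

For existence we use shooting. As $x$ increases, solutions cross the endpoints of $I$ transversally and outwards. Hence the initial values $p(b)\in I$ whose solutions leave through the upper endpoint, and those whose solutions leave through the lower one, form two disjoint nonempty relatively open subsets of $I$. Since $I$ is connected, some solution $p$ stays in $I$ for all $x\geq b$. Solving $\rho'=p(\rho)$ backwards from $\rho(0)=b$ gives a solution of \eqref{ode} on $(-\infty,0)$ satisfying \eqref{end}. By Claim \ref{rightend} it extends to $\mathbb{R}$.

For uniqueness we compare two solutions, as in \cite{Maeta26}. By Claim \ref{sign}, the corresponding functions $p_1,p_2$ both tend to $-\lambda$ as $x\to+\infty$. Since $\partial\Phi/\partial p>0$, the function $(p_1-p_2)^2$ is nondecreasing for large $x$. It tends to $0$, so it vanishes for large $x$. Thus the two solutions differ by a translation. \qed

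\section{Proof of Theorem \ref{main3}}\label{theorem3}

Let $\lambda<0$. A constant solution of \eqref{ode} exists exactly when $\bar R<0$, and it gives the product. Let $\rho$ be a nonconstant positive solution on $\mathbb{R}$. By Claim \ref{increasing}, $\rho'\geq0$. At a zero of $\rho'$ we would also have $\rho''=0$, and uniqueness for \eqref{ode} would make $\rho$ constant. So $\rho'>0$. Put $\alpha=\lim_{r\to-\infty}\rho(r)\geq0$. The identity in the next claim first appeared in \cite{Maeta24}.

\begin{claim}\label{alpha}
There is a sequence $r_j\to-\infty$ along which $\rho'\to0$ and $\rho''\to0$. Consequently, $\bar R=\lambda\alpha^2$.
\end{claim}

\begin{proof}
Given $r_0$ and a small $\varepsilon>0$, Lemma \ref{touch} for $v=\rho$ gives $r_1<r_0$ with $\rho'(r_1)=\varepsilon$ and $\rho''(r_1)\geq0$. If $\rho''(r_1)>\varepsilon$, the lemma for $v=\rho'$ gives a point further left with $\rho'<\varepsilon$ and $\rho''=\varepsilon$. In either case $\rho'$ and $\rho''$ both lie in $[0,\varepsilon]$ at some point left of $r_0$. This gives the sequence, and we pass to the limit in \eqref{ode}.
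\end{proof}

In particular $\bar R\leq0$, which proves $(a)$. Conversely, let $\bar R\leq0$ and $\alpha=\sqrt{\bar R/\lambda}$. For a function $\rho>\alpha$ with $\rho'>0$, define $H$ by $H(\rho)=\rho^{m-1}\rho'^2$. (The variable $\sqrt H$ is used in \cite{He11}.) Then \eqref{ode} is equivalent to
\begin{equation}\label{H}
m\frac{dH}{dx}=|\lambda|x^{m-2}(x^2-\alpha^2)-x^{\frac{m+1}{2}}\sqrt{\max\{H,0\}}.
\end{equation}
The right side is continuous on $[\alpha,+\infty)\times\mathbb{R}$ and nonincreasing in $H$. These two properties will give existence and uniqueness.

By Peano's theorem, \eqref{H} has a solution with $H(\alpha)=0$, which we extend to the right as far as possible. For $x>\alpha$ we have $dH/dx>0$ wherever $H\leq0$, so $H>0$ for $x>\alpha$. Drop the last term of \eqref{H}, use $x^2-\alpha^2\leq2x(x-\alpha)$, and integrate. This gives a bound that also appears in \cite{Maeta26}:
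\[
0<mH(x)\leq|\lambda|x^{m-1}(x-\alpha)^2\qquad(x>\alpha).
\]
So $H$ is defined on $[\alpha,+\infty)$, and $p=(x^{1-m}H)^{1/2}$ is smooth on $(\alpha,+\infty)$ with
\[
0<p(x)\leq\sqrt{|\lambda|/m}\,(x-\alpha).
\]
Hence $\int dx/p$ diverges both at $\alpha$ and at $+\infty$. A solution of $\rho'=p(\rho)$ with $\rho(0)>\alpha$ is therefore defined on $\mathbb{R}$ and increases from $\alpha$ to $+\infty$. It solves \eqref{ode}, and $\rho'\to0$ as $r\to-\infty$.

Any other nonconstant positive solution on $\mathbb{R}$ defines a solution $\tilde H$ of \eqref{H} on some interval $(\alpha,\beta)$. The function $(H-\tilde H)^2$ is nonincreasing. By Claim \ref{alpha}, it tends to $0$ along a sequence $x_j\to\alpha$. So $\tilde H=H$, and the solution is a translate of $\rho$.

Finally, $R=\rho'+\lambda$ satisfies $R>\lambda$, $R\to\lambda$ as $r\to-\infty$, and
\[
2m\rho R'=\bar R-m(m-1)\rho'^2-\rho^2R.
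\]
Thus $R'<0$ at any zero of $R$. So $R$ has no first zero, and $R<0$ on $\mathbb{R}$. In particular $\rho'$ is bounded, while $\rho\to+\infty$ as $r\to+\infty$. For each $\delta>0$ and all large $r$, the same equation now gives $R'\geq1$ wherever $R\leq-\delta$. Hence $R\to0$ and $\rho'\to-\lambda$ as $r\to+\infty$. This proves $(b)$ and $(c)$. \qed

\end{document}
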